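\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\err}{err}

\title[A sharp moment condition for homogenization in EIT]
{A Sharp Moment Condition for Pointwise Stochastic Homogenization in
Electrical Impedance Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the complete electrode model on a half-ball in a stationary ergodic
medium. Piiroinen and Simon proved almost sure homogenization of the potential
at every point, boundary points included, for uniformly elliptic
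conductivities $\kappa$ which are locally Lipschitz or piecewise constant. We
obtain this conclusion for measurable, degenerate and unbounded conductivities,
assuming only that $|\kappa^{-1}|$ and $|\kappa|\log(1+|\kappa|)$ have finite
mean. The logarithm is not needed in the plane, nor for convergence in
probability. In dimensions $d\ge3$ it is optimal: if it is replaced by any
function of smaller order, then the potential on the measurement surface may
diverge almost surely, although the electrode currents converge.
\end{abstract}
\maketitle

\section{Introduction}
In electrical impedance tomography (EIT), the potential inside a body $D$ solves
\begin{equation*}
\nabla\cdot(\kappa\nabla u)=0\quad\text{in }D,
\end{equation*}
and it can be observed only on $\partial D$. If $\kappa$ has a random
microstructure of size $\ep$, one would like to replace it by a constant
\emph{effective conductivity}. Piiroinen and Simon \cite[Theorem 7.1]{PS}
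justified this for the complete electrode model on a half-ball. They showed
that the electrode currents, and the potential at each $x\in\overline D$,
converge almost surely as $\ep\to0$. Their conductivity is stationary, ergodic,
uniformly elliptic and bounded, and either locally Lipschitz or piecewise
constant. Their proof combines a Feynman-Kac formula with the invariance
principle for reflecting diffusions of Chen, Croydon and Kumagai \cite{CCK}.

Without uniform bounds, the natural hypothesis is that $|\kappa|$ and
$|\kappa^{-1}|$ have finite mean. Conditions of this kind give convergence of
energies, see Ruf and Ruf \cite{RR}. Pointwise results are harder. In the whole
space, quenched invariance principles were obtained for $|\kappa|\in L^p$,
$|\kappa^{-1}|\in L^q$ with $1/p+1/q<2/d$ by Andres, Deuschel and Slowik
\cite{ADS} on the lattice and by Chiarini and Deuschel \cite{CD} in the
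continuum. Bella and Sch\"affner \cite{BS1,BS2} reached $1/p+1/q<2/(d-1)$. These
works rest on local boundedness estimates, for which the last threshold is
essentially optimal, cf.~\cite{BCKW}; see \cite{AADKM,AAKT} for recent
coarse-grained versions. First moments were shown to suffice on the planar
lattice by Biskup \cite{Bis} and for periodic potentials by Ba and Mathieu
\cite{BM}. A reflecting boundary destroys stationarity and causes further
difficulties, cf.~\cite[Section 8.2]{Bis2}. We know of no earlier pointwise
result on a Neumann or Robin boundary for general degenerate ergodic media.

In this work we determine the moment condition under which the theorem of
\cite{PS} holds. One might expect first moments to be enough. We prove that they
are for $d=2$, and that they are not for $d\ge3$. For $d\geq 3$ the right
condition is
\begin{equation*}
\M\big\{|\kappa|\log(1+|\kappa|)+|\kappa^{-1}|\big\}<\infty ,
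\end{equation*}
where $\M$ denotes expectation. It is sufficient without any regularity or
mixing assumption (Theorem \ref{thm:main}), and the logarithm cannot be replaced
by any function of smaller order (Theorem \ref{thm:sharp}). We also obtain a
result for curved boundaries (Theorem \ref{thm:curved}).

Local boundedness estimates are not available in this range, so we use barriers.
At each scale the medium is split into a good part, which supports a weighted
Sobolev inequality in the spirit of \cite{BM}, and a small bad part, whose effect
is absorbed by an obstacle problem. The key point is to control the solution of
the obstacle problem on the boundary itself. Its minimal energy increases as the
boundary is moved outwards, and the increase dominates the energy in the added
layer. By stationarity we may average over the position of the boundary. This
variant of Hadamard's variational formula takes the place of a Rellich estimate.

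Sections \ref{sec:not} and \ref{sec:fwd} fix the notation and the model.
Section \ref{sec:max} contains a maximum estimate, and the barriers are built in
Section \ref{sec:bar}. The theorems are stated and proved in Section
\ref{sec:hom}, which is followed by a short conclusion.

\section{Notation}\label{sec:not}
Let $d\ge2$ and $\R^d_-:=\{y_d<0\}$. We write $\nu$ for the outer normal,
$\sigma$ for surface measure and $[A]$ for the indicator of a set or statement
$A$. The letter $c$ stands for positive constants whose value may change. Sums
over $R$ run through the dyadic scales $R=1,2,4,\dots$

The medium lives on a complete probability space $(\Gamma,\mathcal G,\PP)$ with
expectation $\M$, carrying a measurable, measure preserving and ergodic action
$\{\Theta_y\}$ of $\R^d$. A field is \emph{stationary} if
$v(\cdot+y,\omega)=v(\cdot,\Theta_y\omega)$. We use the ergodic theorems in the
following form, cf.~\cite{JKO,Kr}. If $v$ is stationary and $\M|v|<\infty$, then
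a.s.\ $v(\cdot/\ep)\rightharpoonup\M v$ weakly in $L^1_{\rm loc}$, and so these
functions are locally equi-integrable as $\ep\to0$. Moreover,
$\sup_{t>0}\fint_{B(0,t)}|v|$ lies in weak $L^1(\Gamma)$.

The conductivity $\kappa$ is a stationary field of symmetric positive definite
matrices. We set
\[
h:=|\kappa|+|\kappa^{-1}|,\qquad |\xi|_\kappa^2:=\xi\cdot\kappa\xi,
\]
so that $|\xi|$ and $|\kappa\xi|$ are at most $\sqrt h\,|\xi|_\kappa$. A
\emph{test function} on an open set $\Omega$ is a function
$\varphi\in W^{1,1}(\Omega)$ with bounded support and
$\int_\Omega|\nabla\varphi|_\kappa^2<\infty$. It need not vanish on
$\partial\Omega$. The letter $H$ denotes $\R^d$ or $\R^d_-$, and
$\av{v}_{y,\rho}$ is the mean of $v$ over $B(y,\rho)\cap H$. The minimizers used
below are unique, and hence depend measurably on $\omega$ and on the other
parameters by the measurable selection theorem \cite[Chapter III]{CV}.

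\section{The stochastic forward problem}\label{sec:fwd}
\subsection{Electrode measurements}
We always assume (M1) below, and we say so when we also assume (M2):
\begin{enumerate}
\item[(M1)] $\M h<\infty$;
\item[(M2)] $\M\{|\kappa|\log(1+|\kappa|)\}<\infty$.
\end{enumerate}
As in \cite{PS}, the domain is a half-ball, $D=B(0,1)\cap\R^d_-$. The open flat
face $\partial_1D$ is accessible, and
$\partial_2D:=\partial D\setminus\partial_1D$ is grounded. This section applies
equally to a bounded Lipschitz domain with $\partial_2D=\emptyset$, which is the
setting of Subsection \ref{sub:curved}.

The electrodes are disjoint sets $E_1,\dots,E_n\subset\partial_1D$ of positive
measure, held at voltages $U_1,\dots,U_n$. The contact impedance $z$ is
measurable and lies between two positive constants. Put
$g:=z^{-1}\sum_l[E_l]$, $f:=z^{-1}\sum_lU_l[E_l]$ and $\bar g:=\|g\|_\infty$. By
linearity we may assume $|U_l|\le1$, so that $|f|\le g$.

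Let $\kappa_\ep:=\kappa(\cdot/\ep)$. The functions $v\in W^{1,1}(D)$ with zero
trace on $\partial_2D$ and
$\int_D|\nabla v|_{\kappa_\ep}^2+\int_{\partial D}gv^2<\infty$ form a Hilbert
space. The potential $u_\ep$ is its unique element such that
\begin{equation}\label{eq:cem}
\int_D\kappa_\ep\nabla u_\ep\cdot\nabla v\dd x
=\int_{\partial D}(f-gu_\ep)v\dd\sigma
\end{equation}
for all $v$ in this space. Testing with $(\pm u_\ep-1)_+$ gives $|u_\ep|\le1$.
The currents are $J_l(\ep):=\fint_{E_l}(f-gu_\ep)\dd\sigma$. If $h$ is locally
bounded, then $u_\ep$ is the usual $H^1$ solution, which is continuous on
$\overline D$, cf.~\cite[Section 6]{PS}.

\subsection{The homogenized problem}
By (M1), the stationary curl-free fields $\Phi$ with $\M\Phi=0$ and
$\M|\Phi|_\kappa^2<\infty$ form a Hilbert space $\mathcal V_{\rm pot}$. For
$\xi\in\R^d$, let $\nabla\phi^\xi$ minimize $\M|\xi+\Phi|_\kappa^2$ over
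$\mathcal V_{\rm pot}$, with $\int_{B(0,1)}\phi^\xi=0$. Set
\[
q^\xi:=\kappa(\xi+\nabla\phi^\xi),\qquad\kappa^*\xi:=\M q^\xi .
\]
Then $\kappa^*$ is symmetric and $(\M\kappa^{-1})^{-1}\le\kappa^*\le\M\kappa$.
Let $u^*\in C(\overline D)$ and $J_l^*$ be the potential and the currents for the
conductivity $\kappa^*$. Since $u_\ep$ need not be continuous, we measure the
error at a point $x$ by
\[
\err_\ep(x):=\liminf_{\rho\to0}\fint_{B(x,\rho)\cap D}|u_\ep(y)-u^*(x)|\dd y .
\]
At a Lebesgue point of $u_\ep$, and in particular at a point of continuity, this
equals $|u_\ep(x)-u^*(x)|$.

Part (iii) of the next lemma uses Lipschitz truncation, cf.~\cite{AF}.

\begin{lemma}\label{lem:cor}
For every $\xi$, the following hold a.s.
\begin{enumerate}
\item[(i)] $\int q^\xi\cdot\nabla\varphi=0$ for all test functions $\varphi$ on
$\R^d$.
\item[(ii)] $\ep\phi^\xi(\cdot/\ep)\to0$ in $L^1_{\rm loc}$.
\item[(iii)] $\phi^\xi=\ell+\eta$, where $\ell$ is Lipschitz, $\ell(y)=o(|y|)$ at
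infinity, and $\eta$ is stationary with $\M|\nabla\eta|_\kappa^2<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (i) fails with positive probability. Truncation and measurable
selection give a random test function $\varphi$, with deterministic bounds on its
support, supremum and energy, such that $\M\int q^\xi\cdot\nabla\varphi>0$. The
field $\Phi(y,\omega):=\int\nabla\varphi(y-y',\Theta_{y'}\omega)\dd y'$ belongs
to $\mathcal V_{\rm pot}$ and satisfies
$\M\{q^\xi\cdot\Phi\}=\M\int q^\xi\cdot\nabla\varphi>0$. This contradicts
minimality.

By the ergodic theorem, $\nabla\phi^\xi(\cdot/\ep)\rightharpoonup0$ and
\[
\frac{\mathrm d}{\mathrm dt}\fint_{B(0,t)}\phi^\xi
=\fint_{B(0,1)}y\cdot\nabla\phi^\xi(ty)\dd y\to0\quad\text{as }t\to\infty.
\]
Now (ii) follows from Rellich's compactness theorem.

Choose $K$ so large that the stationary set
$A:=\{y:\sup_t\fint_{B(y,t)}|\nabla\phi^\xi|\le K\}$ has positive density. The
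precise representative of $\phi^\xi$ is $cK$-Lipschitz on $A$. Hence
$\ell(y):=\inf_{y'\in A}(\phi^\xi(y')+cK|y-y'|)$ is $cK$-Lipschitz and equals
$\phi^\xi$ on $A$. The difference $\eta:=\phi^\xi-\ell$ does not depend on the
additive normalization of $\phi^\xi$, so it is stationary, and
$\M|\nabla\eta|_\kappa^2<\infty$ by (M1). The functions $\ep\ell(\cdot/\ep)$ are
equi-Lipschitz. By (ii), each of their limits $\ell_0$ satisfies
$\PP(0\in A)\int_B|\ell_0|=0$ for all balls $B$. Thus $\ell(y)=o(|y|)$.
\end{proof}

Convergence in the mean is essentially known, cf.~\cite{RR}. We verify it for
our boundary conditions by Tartar's method of oscillating test functions.

\begin{proposition}\label{prop:mean}
Almost surely, as $\ep\to0$, the gradients $\nabla u_\ep$ are equi-integrable,
$u_\ep\to u^*$ in $L^1(D)$ and in $L^1(\partial D)$, and $J_l(\ep)\to J_l^*$.
\end{proposition}
\begin{proof}
We have $\int_D|\nabla u_\ep|_{\kappa_\ep}^2\le c$, and $h(\cdot/\ep)$ is
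equi-integrable. Hence so are $\nabla u_\ep$ and $\kappa_\ep\nabla u_\ep$. Along
a subsequence, $u_\ep\to u$ weakly in $W^{1,1}$ and strongly in $L^1$, and
$\kappa_\ep\nabla u_\ep\rightharpoonup j$ in $L^1$ with $\nabla\cdot j=0$. The
traces converge in $L^1$, because for small $t>0$
\[
\|v\|_{L^1(\partial D)}\le
c\|\nabla v\|_{L^1(\{\operatorname{dist}(\cdot,\partial D)<t\})}
+ct^{-1}\|v\|_{L^1(D)}.
\]
The Cauchy-Schwarz inequality gives
$|\int\nabla u\cdot\Phi|\le c(\M h)^{1/2}\|\Phi\|_2$ for
$\Phi\in C(\overline D;\R^d)$, so $u\in H^1(D)$.

Let $q_\ep:=q^\xi(\cdot/\ep)$, and let $w_\ep$ be $\xi\cdot x$ plus the
truncation of $\ep\phi^\xi(x/\ep)$ at the levels $\pm1$. Then $w_\ep$ tends to
$\xi\cdot x$ boundedly and in measure. Since $|\nabla\phi^\xi|_\kappa^2(\cdot/\ep)$
is equi-integrable,
$\int_D|\nabla w_\ep-\kappa_\ep^{-1}q_\ep|_{\kappa_\ep}^2\to0$. So for
$\zeta\in C_c^\infty(D)$ the following two limits agree:
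\begin{align*}
\int\zeta\,q_\ep\cdot\nabla u_\ep&=-\int u_\ep q_\ep\cdot\nabla\zeta
\to\int\zeta\,\xi\cdot\kappa^*\nabla u,\\
\int\zeta\,\kappa_\ep\nabla u_\ep\cdot\nabla w_\ep
&=-\int w_\ep\kappa_\ep\nabla u_\ep\cdot\nabla\zeta\to\int\zeta\,\xi\cdot j .
\end{align*}
Thus $j=\kappa^*\nabla u$. Passing to the limit in \eqref{eq:cem} with smooth $v$
vanishing near $\partial_2D$ gives $u=u^*$.
\end{proof}

\section{A maximum estimate}\label{sec:max}
The following lemma is deterministic. The idea of recovering a Sobolev inequality
by means of a maximal function of the weight is due to Ba and Mathieu \cite{BM}.

\begin{lemma}\label{lem:max}
Let $\Omega$ be $\R^d$ or the region below a Lipschitz graph, let $B$ be a ball
of radius $2R$, and let $G$ be a measurable set such that
\begin{equation}\label{eq:good}
\fint_{B(y,t)}h\le K(R/t)^{1/2}\quad\text{for }y\in G,\ 0<t\le8R .
\end{equation}
Let $W\ge0$ be a test function on $\Omega$ which vanishes outside $B$ and
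satisfies
\begin{equation}\label{eq:level}
\int_{\{W>k\}}|\nabla W|_\kappa^2\le KR^{-2}\int_{\{W>k\}\cap G}h
\quad\text{for all }k\ge0 .
\end{equation}
Then $W\le c\big(R^{-d}\int_{\{W>0\}}h\big)^{1/(2d+2)}$ a.e.\ in $\Omega$, where
$c$ depends only on $d$, $K$ and the Lipschitz constant of the graph.
\end{lemma}
\begin{proof}
By scaling, let $R=1$. The measure $\theta:=h[G\cap\Omega]\dd y$ satisfies
$\theta(B(y,t))\le ct^{d-1/2}$ for all $y$ and all $t\le4$. Let $\varphi$ be a
test function vanishing outside $B$, and put
$\mathcal E:=\int_\Omega|\nabla\varphi|_\kappa^2$. Integration along the rays of
an interior cone gives, a.e.,
\[
|\varphi|\le c\sum_{t=4,2,1,\frac12,\dots}\varphi_t,\qquad
\varphi_t(y):=t^{1-d}\int_{B(y,t)\cap\Omega}|\nabla\varphi| .
\]
For $y\in G$, the Cauchy-Schwarz inequality yields
$\varphi_t(y)^2\le ct^{3/2-d}\int_{B(y,t)\cap\Omega}|\nabla\varphi|_\kappa^2$.
Therefore $\sup_G\varphi_t^2\le ct^{3/2-d}\mathcal E$ and, by Fubini's theorem,
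$\int\varphi_t^2\dd\theta\le ct\,\mathcal E$. With $m:=1+1/d$ we obtain
$\int\varphi_t^{2m}\dd\theta\le ct^{3/(2d)}\mathcal E^m$. Summing the norms over
$t$ gives $\|\varphi\|_{L^{2m}(\theta)}^2\le c\,\mathcal E$.

Take $\varphi=(W-k)_+$. By \eqref{eq:level},
\[
\theta(W>k')\le c(k'-k)^{-2m}\theta(W>k)^m\quad\text{for }k'>k\ge0 .
\]
Since $m>1$, Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS} gives
$\theta(W>k_0)=0$ for $k_0=c\,\theta(W>0)^{(m-1)/(2m)}$. By \eqref{eq:level}
again, $\nabla(W-k_0)_+=0$. Hence $W\le k_0$ a.e.\ in all of $\Omega$.
\end{proof}

To choose $G$, let $h^*(y):=\sup_{t>0}\fint_{B(y,t)}h$. Let $\varrho(y)$ be the
least number $\ge1$ such that $\fint_{B(y,t)}h\le2\M h$ for all $t\ge\varrho(y)$.
Both fields are stationary and a.s.\ finite. Define
\[
G_R:=\{\varrho\,(h^*)^2\le R\},\quad
S_R:=\{\varrho\le R<\varrho\,(h^*)^2\},\quad
\beta_R:=\M\{|\kappa|[S_R]\}.
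\]

\begin{lemma}\label{lem:sets}
The set $G_R$ satisfies \eqref{eq:good} with $K=6\M h$. Almost surely, for every
$L$ we have $B(0,LR)\subset G_R\cup S_R$ for all large $R$. Moreover,
$\beta_R\to0$, and (M2) implies $\sum_R\beta_R<\infty$. If
$\M\{h\log h\}<\infty$, then $\sum_R\M\{h[S_R]\}<\infty$.
\end{lemma}
\begin{proof}
Let $y\in G_R$. The mean of $h$ over $B(y,t)$ is at most $2\M h$ if
$t\ge\varrho(y)$, and at most $h^*(y)\le(R/t)^{1/2}$ otherwise. This gives
\eqref{eq:good}. By the ergodic theorem, $\fint_{B(y,t)}h\to\M h$ as
$t\to\infty$, uniformly in $|y|\le Lt$. So $\varrho\le R$ on $B(0,LR)$ for large
$R$. Dominated convergence gives $\beta_R\to0$. Finally,
$\sum_R[S_R]\le1+2\log_2h^*$ and $\M\sqrt{h^*}<\infty$. It remains to apply
$ab\le a\log(1+a)+e^b$ with $b=\frac12\log h^*$ and $a=|\kappa|$ or $a=h$.
\end{proof}

\section{Random barriers}\label{sec:bar}
\subsection{An obstacle problem with moving boundary}
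Let $Q$ be a cube and $\Xi$ a vector field with $\int_Q|\Xi|_\kappa^2<\infty$. We
denote by $Z[\Xi,Q]$ the minimizer of $\int_{Q\cap H}|\nabla Z-\Xi|_\kappa^2$
among the test functions $Z\ge0$ on $H$ which vanish outside $Q$. For every
$\varphi$ in this class it satisfies
\begin{equation}\label{eq:super}
\int_H\kappa\nabla Z\cdot\nabla\varphi\ge\int_H\kappa\,\Xi\cdot\nabla\varphi,
\quad\text{with equality if }\varphi\le Z .
\end{equation}
If $Q\subset Q'$, then $Z:=Z[\Xi,Q]\le Z':=Z[\Xi,Q']$, as one sees by using
$(Z-Z')_+$ in \eqref{eq:super} for both functions.

From now on $p$ is uniformly distributed in $(-\frac12,\frac12)^d$ and
independent of the medium, and $\M$ includes the average over $p$. The cubes
$Q_N:=N(p+(-1,1)^d)$ increase with $N$ and contain $B(0,N/2)$.

\begin{proposition}\label{prop:rellich}
Let $\Xi(y)=\vartheta(y/N-p)\,\Xi_0(y)$, where $\Xi_0$ is stationary and
$\vartheta$ is a deterministic function with $|\vartheta|\le1$ on $(-1,1)^d$.
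Then $Z=Z[\Xi,Q_N]$ satisfies
\[
\M\av{|\nabla Z|_\kappa^2}_{y,\rho}\le c(d)\,\M|\Xi_0|_\kappa^2
\quad\text{for all }\rho>0 .
\]
Here $y\in\partial H$ if $H=\R^d_-$, and $y$ is arbitrary if $H=\R^d$.
\end{proposition}
\begin{proof}
Let $Q:=(-N,N)^d$ and $\Xi':=\vartheta(\cdot/N)\Xi_0$. Let $Z_s$ solve the
obstacle problem for $\Xi'$ and $Q$ with $H$ replaced by $\{y_d<s\}$, and let
$\mathcal C(s)$ be the minimal value. Then
$0\le\mathcal C(s)\le\int_Q|\Xi'|_\kappa^2$. The restriction of $Z_s$ is a
competitor at the level $s-\rho$, so
\[
\int_{Q\cap\{s-\rho<y_d<s\}}|\nabla Z_s-\Xi'|_\kappa^2
\le\mathcal C(s)-\mathcal C(s-\rho).
\]
The integral of the right-hand side over $s\in\R$ is at most
$\rho\int_Q|\Xi'|_\kappa^2$. Hence
\begin{equation}\label{eq:layer}
\int_\R\int_{\{s-\rho<y_d<s\}}|\nabla Z_s|_\kappa^2\dd y\dd s
\le4\rho\int_Q|\Xi'|_\kappa^2 .
\end{equation}
Let $H=\R^d_-$. Given $Np=-a$, the function $Z(\cdot-a)$ is $Z_{a_d}$ for the
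medium $\Theta_{-a}\omega$. By stationarity, the expectation to be estimated is
at most
\[
cN^{-d}\rho^{-d}\,\M\int_{\R^d}
\int_{B(y+a,\rho)\cap\{y'_d<a_d\}}|\nabla Z_{a_d}|_\kappa^2\dd y'\dd a .
\]
Integration in $a_1,\dots,a_{d-1}$ bounds the double integral by $c\rho^{d-1}$
times the left-hand side of \eqref{eq:layer}, and the claim follows. For
$H=\R^d$, the same translation gives the bound
$cN^{-d}\M\int|\nabla Z_\infty|_\kappa^2\le cN^{-d}\M\int_Q|\Xi'|_\kappa^2$.
\end{proof}

Bounds of this type control a function along a line. Let $e$ be a fixed unit
vector, with $e\in\partial H$ if $H=\R^d_-$.

\begin{lemma}\label{lem:line}
Let $\mathcal R$ be an infinite set of dyadic scales. Let
$Y_R\in W^{1,1}_{\rm loc}(\overline H)$, $R\in\mathcal R$, be random
vector-valued functions such that
\[
\sup_{\rho\le1}\ \sum_{R\in\mathcal R}R^2\sup_{t\in\R}
\M\av{|\nabla Y_R|_\kappa^2}_{te,\rho}<\infty .
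\]
Then for every $L$, a.s.,
\[
\lim_{\mathcal R\ni R\to\infty}\ \liminf_{\rho\to0}\
\operatorname*{osc}_{|t|\le LR}\av{Y_R}_{te,\rho}=0 .
\]
\end{lemma}
\begin{proof}
The oscillation is at most $\int_{-LR}^{LR}\av{|\nabla Y_R|}_{te,\rho}\dd t$. Its
square is therefore at most $A_{R,\rho}B_{R,\rho}$, where
\[
A_{R,\rho}:=R\int_{-LR}^{LR}\av{|\nabla Y_R|_\kappa^2}_{te,\rho}\dd t,\qquad
B_{R,\rho}:=\frac1R\int_{-LR}^{LR}\av{h}_{te,\rho}\dd t .
\]
By Fatou's lemma, $\sum_{R\in\mathcal R}\liminf_\rho A_{R,\rho}<\infty$ a.s. The
function $y\mapsto\int_{|t|\le LR+1}h(y+te)\dd t$ on $e^\perp$ is stationary and
locally integrable, so the origin is a.s.\ one of its Lebesgue points. Thus
$\limsup_\rho B_{R,\rho}\le cR^{-1}\int_{|t|\le LR+1}h(te)\dd t$. This is bounded
in $R$ by Birkhoff's theorem for the flow $\Theta_{te}$.
\end{proof}

\subsection{A barrier for the electrode current}
Next we construct a supersolution with boundary flux at least one. The same
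function will serve at all scales, which is why no logarithmic moment of
$\kappa^{-1}$ is needed.

\begin{proposition}\label{prop:V}
Let $H=\R^d_-$ and $\xi:=2(\kappa^*)^{-1}e_d$. There is a random function $V\ge0$
in $W^{1,1}_{\rm loc}(\overline H)$, stationary under shifts along $\partial H$,
such that $\sup_{\rho>0}\M\av{|\nabla V|_\kappa^2}_{0,\rho}<\infty$ and a.s.
\begin{equation}\label{eq:V}
\int_H(q^\xi+\kappa\nabla V)\cdot\nabla\varphi\ge\int_{\partial H}\varphi\dd\sigma
\end{equation}
for all test functions $\varphi\ge0$ on $H$.
\end{proposition}
\begin{proof}
Let $j:=e_d-q^\xi$ and $\Xi:=\kappa^{-1}j$. Then $\M j_d=-1$ and
$\M|\Xi|_\kappa^2<\infty$. Let $V$ be the increasing limit of $Z[\Xi,Q]$ as
$Q\uparrow\R^d$. It does not depend on the exhaustion, so it is stationary along
$\partial H$. By Proposition \ref{prop:rellich} and Fatou's lemma, on each
half-ball a subsequence of $Z[\Xi,Q_N]$ has bounded energy a.s. By Poincar\'e's
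inequality there are two possibilities. Either $V=\infty$ a.e., or
$V\in W^{1,1}_{\rm loc}(\overline H)$ and the gradients of these subsequences
converge to $\nabla V$ weakly in the energy norm. In the second case
\eqref{eq:super} gives \eqref{eq:V}, since
$\int_He_d\cdot\nabla\varphi=\int_{\partial H}\varphi$, and the energy bound
follows by lower semicontinuity. It remains to show that the event
$\Gamma_\infty:=\{V=\infty\text{ a.e.}\}$ is null. It is invariant under shifts
along $\partial H$.

For an integer $N$, let $Z_N:=Z[\Xi,(-N,N)^d]$ and $\varphi:=\min(Z_N,1)$. Put
$\zeta:=(1+y_d)_+$ and $P_N:=(-N,N)^{d-1}\times(-1,0)$. Extended by zero,
$(1-\zeta)\varphi$ is a test function on $\R^d$. By \eqref{eq:super} and Lemma
\ref{lem:cor}(i),
\[
\int_H|\nabla\varphi|_\kappa^2=\int_Hj\cdot\nabla(\zeta\varphi)
=\int_{P_N}(j_d\,\varphi+\zeta\,j\cdot\nabla\varphi).
\]
With $b:=|j|+|\Xi|_\kappa^2$, Young's inequality yields
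\begin{equation}\label{eq:balance}
-\fint_{P_N}j_d\le\fint_{P_N}b\,[Z_N<1].
\end{equation}
Multiply by $[\Gamma_\infty]$ and take expectations. The field
$\M\{[\Gamma_\infty]j(y)\}$ is divergence-free and depends only on $y_d$, so its
last component is constant. By the mean ergodic theorem this constant is
$-\PP(\Gamma_\infty)$. The left-hand side thus becomes $\PP(\Gamma_\infty)$.

For the right-hand side, tile $P_N$ by translates $a+P_1$ and fix $m$. For all
but a fraction $O(m/N)$ of the tiles we have $Z_N\ge Z[\Xi,a+(-m,m)^d]$. Letting
$N\to\infty$, we obtain by stationarity
\[
\PP(\Gamma_\infty)\le\M\Big\{[\Gamma_\infty]\fint_{P_1}b\,[Z_m<1]\Big\}.
\]
This tends to zero as $m\to\infty$, by dominated convergence.
\end{proof}

\section{Stochastic homogenization}\label{sec:hom}
\subsection{Pointwise homogenization of the forward problem}
We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
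Let $D$ be the half-ball, and let $\kappa$ be a measurable, stationary and
ergodic conductivity satisfying (M1). Then $J_l(\ep)\to J_l^*$ a.s.\ for every
$l$. For every $x\in D\cup\partial_1D$, as $\ep\to0$,
\begin{enumerate}
\item[(a)] $\err_\ep(x)\to0$ a.s., provided that (M2) holds or $d=2$;
\item[(b)] $\err_\ep(x)\to0$ in probability, without further assumptions.
\end{enumerate}
In particular, if the realizations of $h$ are locally bounded, then
$u_\ep(x)\to u^*(x)$ for every $x\in\overline D$ in the respective sense.
\end{theorem}

\begin{proof}
The currents were treated in Proposition \ref{prop:mean}. The last assertion
follows from (a) and (b), since both potentials vanish on $\partial_2D$.

\emph{Step 1: Rescaling.} Let $H:=\R^d$ if $x\in D$, and $H:=\R^d_-$ if
$x\in\partial_1D$. Choose $e$ as in Lemma \ref{lem:line} with $x\in\R e$. Fix
$\delta\in(0,1)$. Choose $r>0$ such that $2\bar gr\le\delta$, the ball $B(x,4r)$
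does not meet $\partial_2D$, $B(x,4r)\cap D=B(x,4r)\cap H$, and
$|u^*-u^*(x)|\le\delta/4$ on this set. For $\ep<r$, let $R$ be the dyadic scale
with $r/2<\ep R\le r$. Put
\[
\hat x:=x/\ep,\quad B:=B(\hat x,2R),\quad L:=8+4/r,\quad N:=LR .
\]
Then $B\subset B(0,N/2)\subset Q_N$. For either sign, the function
$u(y):=\pm(u_\ep(\ep y)-u^*(x))$ satisfies $|u|\le2$. By \eqref{eq:cem},
\begin{equation}\label{eq:sub}
\int_H\kappa\nabla u\cdot\nabla\varphi
\le\frac\delta R\int_{\partial H}\varphi\dd\sigma
\end{equation}
for bounded test functions $\varphi\ge0$ vanishing outside $B$. In Steps 2 and 3
we restrict $R$ to an infinite set $\mathcal R$ with
$\sum_{R\in\mathcal R}\beta_R<\infty$.

\emph{Step 2: The barriers.} Let $T(t):=\min(1,(2t-1)_+)$ and
$\chi(y):=R^{-2}|y-\hat x|^2$. If $x\in\partial_1D$, take $\xi$ and $V$ from
Proposition \ref{prop:V}, write $\phi^\xi=\ell+\eta$ as in Lemma \ref{lem:cor},
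and set
\[
F:=T(|\eta|/R),\qquad
\Psi:=\big(c_1+R^{-1}(\xi\cdot(y-\hat x)+\phi^\xi+V)\big)_+,
\]
where $c_1:=2|\xi|+2$. If $x\in D$, set $\eta=V=F=\Psi=0$ and $c_1=0$.

The field $-[S_R]\nabla\chi-2\nabla F$ is a linear combination, with coefficients
in $[0,2L]$, of the $3d+1$ fields
\begin{equation}\label{eq:fields}
-R^{-1}(y_i/N-p_i)[S_R]e_i,\qquad\pm R^{-1}[S_R]e_i,\qquad-\nabla F .
\end{equation}
These depend on $\ep$ only through $R$. Solve the obstacle problem in $Q_N$ for
each of them. Let $\widehat Z_R$ be the sum of the solutions, and let $Z$ be
their combination with the above coefficients. Then $0\le Z\le2L\widehat Z_R$.
By \eqref{eq:super}, for $\varphi$ as in \eqref{eq:sub},
\begin{equation}\label{eq:Z}
\int_H\kappa\big(\nabla Z+2\nabla F+[S_R]\nabla\chi\big)\cdot\nabla\varphi\ge0 .
\end{equation}

We claim that a.s., as $R\to\infty$ in $\mathcal R$,
\begin{equation}\label{eq:Delta}
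\Delta_R:=\liminf_{\rho\to0}\ \sup_{|t|\le2dN}
\av{\widehat Z_R+F+T(V/R)}_{te,\rho}\longrightarrow0 .
\end{equation}
Indeed, $R^2|\nabla F|_\kappa^2\le4|\nabla\eta|_\kappa^2\,[R/2<|\eta|<R]$. These
level sets are disjoint for different $R$, as in Maz'ya's truncation argument
\cite{Maz}. So $\sum_RR^2\M|\nabla F|_\kappa^2<\infty$. In the same way,
$\sum_RR^2\M\av{|\nabla T(V/R)|_\kappa^2}_{te,\rho}$ is bounded in $\rho$, and
its terms do not depend on $t$. Proposition \ref{prop:rellich} gives
\[
R^2\M\av{|\nabla\widehat Z_R|_\kappa^2}_{te,\rho}
\le c\big(\beta_R+R^2\M|\nabla F|_\kappa^2\big).
\]
Hence Lemma \ref{lem:line} applies to $Y_R=(\widehat Z_R,F,T(V/R))$. It remains
to find, for each component, a point of the segment at which its averages are
small. The first component vanishes near $2dNe$. For the other two we use the
origin. We have $T(t)\le t$ for $t\ge0$, and
\[
\sup_{\rho\le1}\av{|\eta|+V}_{0,\rho}\le\av{|\eta|+V}_{0,1}
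+\int_0^1\av{|\nabla\eta|+|\nabla V|}_{0,t}\dd t<\infty\quad\text{a.s.},
\]
because the last integral has finite expectation. This proves \eqref{eq:Delta}.

\emph{Step 3: Comparison.} Let $\ep$ be so small that $B\subset G_R\cup S_R$ and,
in the boundary case, $|\ell|\le R$ on $B$. Define
\[
W:=(u-\delta-\chi-\delta\Psi-2F-Z)_+\quad\text{in }B\cap H .
\]
It vanishes where $\chi\ge2$, so it extends by zero to a bounded test function on
$H$. On $\{W>0\}$ we have $F<1$, that is, $|\eta|<R$. In the boundary case it
follows that $\Psi>0$ and $\kappa\nabla\Psi=R^{-1}(q^\xi+\kappa\nabla V)$ on this
set. For $k\geq0$ and $\varphi:=(W-k)_+$, the inequalities \eqref{eq:V},
\eqref{eq:sub} and \eqref{eq:Z} therefore give
\begin{equation}\label{eq:comp}
\int_H|\nabla\varphi|_\kappa^2=\int_H\kappa\nabla W\cdot\nabla\varphi
\le-\int_{H\cap G_R}\kappa\nabla\chi\cdot\nabla\varphi .
\end{equation}
As $|\nabla\chi|\le4/R$ on $B$, this implies \eqref{eq:level} with $K=16$.
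Furthermore,
\[
R^{-d}\int_{\{W>0\}}h\le(2/r)^d\int_{\{|u_\ep-u^*|>\delta/2\}}h(y/\ep)\dd y\to0
\]
by Proposition \ref{prop:mean} and equi-integrability. Lemma \ref{lem:max} now
shows that $W\le\delta$ for small $\ep$.

Where $|\eta|<R$ and $V<R$, we have $\Psi\le2c_1+1$. Elsewhere $F=1$ or
$T(V/R)=1$. Using both signs and $|u|\le2$, we obtain a.e.\ in $B\cap H$
\[
|u|\le(2c_1+3)\delta+\chi+2L\big(\widehat Z_R+F+T(V/R)\big).
\]
Average over $B(\hat x,\rho)\cap H$ and let $\rho\to0$. This gives
\begin{equation}\label{eq:final}
\err_\ep(x)\le(2c_1+3)\delta+2L\Delta_R .
\end{equation}

\emph{Step 4: Conclusion.} The left-hand side of \eqref{eq:final} does not
involve $p$, and $c_1$ does not depend on $\delta$. Under (M2) we may take for
$\mathcal R$ the set of all dyadic scales, by Lemma \ref{lem:sets}. Letting
$\delta\to0$ along a sequence proves (a) in this case. Under (M1) alone we still
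have $\beta_R\to0$. Every null sequence of values of $\ep$ then has a subsequence
along which $\sum\beta_R<\infty$, so that
$\limsup\err_\ep(x)\le(2c_1+3)\delta$ a.s.\ along it. This proves (b).

Finally, let $d=2$. We omit $\chi$ and keep only the field $-\nabla F$ in
\eqref{eq:fields}. Then \eqref{eq:Delta} holds along all dyadic scales. By
Proposition \ref{prop:mean}, $(|u_\ep-u^*(x)|-\delta/2)_+\to0$ in
$W^{1,1}(B(x,r)\cap D)$: the gradients are equi-integrable, and the set where the
function is positive has measure tending to zero. On an arc, the $W^{1,1}$ norm
controls the supremum. So for small $\ep$ there is a circle or half-circle about
$x$, of radius in $(r/4,r/2)$, on which $|u_\ep-u^*(x)|\le\delta$. Define $W$ as
before inside the rescaled circle and by zero outside. This is a test function,
and \eqref{eq:comp} gives $W=0$. Thus \eqref{eq:final} holds again.
\end{proof}

\begin{remark}
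The exceptional null set may depend on $x$. For uniformly elliptic and bounded
$\kappa$, the potentials are equicontinuous by the De Giorgi-Nash-Moser theorem.
In that case (a) gives a.s.\ uniform convergence on $\overline D$, so Theorem
\ref{thm:main} contains \cite[Theorem 7.1]{PS}.
\end{remark}

\subsection{Optimality of the moment conditions}
For a layered scalar medium, the eigenvalues of $\kappa^*$ are $\M\kappa$ and
$(\M\kappa^{-1})^{-1}$. So (M1) is needed already for the homogenized problem to
be uniformly elliptic. We now show that (M2) cannot be weakened when $d\ge3$.

Insulated conducting channels are a familiar obstruction to uniform estimates,
cf.~\cite{BCKW}. In our example the boundary cuts off part of the leakage of such
a channel. Depending on the position of the cut, one channel can then ground the
surface at any of $\log\kappa$ different scales.

\begin{theorem}\label{thm:sharp}
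Let $d\ge3$, let $D$ be the half-ball, and let $\psi:[0,\infty)\to[0,\infty)$ be
non-decreasing with $\psi(t)=o(\log t)$ as $t\to\infty$. There is a scalar,
piecewise constant, stationary and ergodic conductivity, with locally bounded $h$
and
\[
\M\{\kappa^{-1}+\kappa+\kappa\,\psi(\kappa)\}<\infty,
\]
such that a.s.\ $\liminf_{\ep\to0}|u_\ep(x)|=0$ for all $x\in\partial_1D$ with
$x_1\ne0$. Consequently, for every voltage pattern $U\ne0$ there is a non-empty,
relatively open subset of $\partial_1D$ at each point of which $u_\ep$ diverges
a.s.
\end{theorem}

\begin{proof}
\emph{Step 1: The medium.} For $k\ge1$ let $\alpha_k:=16^k$. Choose
$\tau_k\in(0,1)$ so small that
\[
\alpha_k\big(1+\psi(\alpha_k\tau_k^{-2})\big)\le\lambda_k:=\log(1/\tau_k).
\]
On the unit disc of $\R^2$ define
\[
a_k(w):=\begin{cases}
\alpha_k\tau_k^{-2}&\text{in the core }\{|w|<\tau_k\},\\
1&\text{in the rest of the cone }\{|w_1|<w_2\},\\
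|w|^2\text{ rounded down to a power of }2&\text{elsewhere.}
\end{cases}
\]
The integral of $a_k^{-1}+a_k+a_k\psi(a_k)$ over the disc is at most
$c\lambda_k$. Take independent Poisson processes in $\R^2$ of points of type $k$,
with intensities $n_k:=2^{-k}/\lambda_k$. Keep the points which have no other
point within distance $2$. Set $\kappa(y):=a_k((y_1,y_d)-P)$ if $(y_1,y_d)$ lies
within distance $1$ of a kept point $P$ of type $k$, and $\kappa(y):=1$
otherwise. This field is stationary and ergodic, $h$ is locally bounded, and the
moment condition holds because $\sum_kn_k\lambda_k=1$. Since $d\ge3$, the field
does not depend on $y_2$.

\emph{Step 2: Channels close to the boundary.} For $m\ge1$, let $A_m$ be the
event that there is a kept point $P=(t,-s)$, of some type $k$, with
\begin{equation}\label{eq:hit}
10m\le t\le10m+1,\qquad4\tau_k<s<\min(\sqrt{\tau_k},2^k/m).
\end{equation}
This event depends only on the points in $[10m-2,10m+3]\times[-3,2]$, so the
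$A_m$ are independent. It occurs if this square contains exactly one point and
that point satisfies \eqref{eq:hit}. Therefore
\[
\sum_m\PP(A_m)\ge c\sum_kn_k
\sum_{2^k/\sqrt{\tau_k}\le m\le2^k/(8\tau_k)}\frac{2^{k-1}}m
\ge c\sum_kn_k2^k\lambda_k=\infty .
\]
By the Borel-Cantelli lemma, infinitely many $A_m$ occur a.s. Each type is
compatible with \eqref{eq:hit} for finitely many $m$ only, so $k\to\infty$ along
these events.

By symmetry it suffices to treat $x_1>0$. From now on constants may depend on
$x$. For a point $P$ as in \eqref{eq:hit}, take $\ep:=x_1/t$ and use the
coordinates $w=(y_1,y_d)-P$. The boundary becomes $\{w_2=s\}$, the point $x/\ep$
projects to $(0,s)$, and $s\le c2^k\ep$. We show that $u_\ep(x)\to0$ along these
values of $\ep$.

\emph{Step 3: A planar barrier.} Let $\Omega:=\{|w|<2s,\ w_2<s\}$, let $\Sigma$
be its flat side, and let $\mu:=2^{-k}\ep^2$. Let $v$ minimize
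\[
I(v):=\int_\Omega a_k\big(|\nabla v|^2+2\mu v^2\big)
+\bar g\ep\int_\Sigma(1-v)^2
\]
subject to $v=1$ on the circular arc. Then $0\le v\le1$. Let $C$ be the union of
the core and the cone. The function $\min(1,4\operatorname{dist}(w,C)/|w|)$
vanishes on $C$, equals $1$ on the arc, and has gradient at most $c/|w|$. Hence
\[
I(v)\le c(s^2+\ep s)\le c\min(4^k\ep^2,\sqrt{\tau_k}).
\]
The first bound shows that the mean of $v^2$ over the core is at most
$c4^k\ep^2/(\mu\alpha_k)=c2^{-k}$. The second gives
$\int_{C\cap\Omega}|\nabla v|^2\le c\sqrt{\tau_k}$.

The sets $B_i:=B((0,2^{-i}s),2^{-i-1}s)\cap\Omega$, $i\geq0$, lie in the cone,
and consecutive ones overlap in a fixed proportion. For some $i\le c\lambda_k$,
the set $B_i$ lies in the core and has comparable area. Poincar\'e's inequality
along this chain gives
\[
\fint_{B_0}v\le c\big(2^{-k/2}+\lambda_k\tau_k^{1/4}\big)\to0 .
\]
In the half-disc $B_0$ we have $a_k=1$ and $\Delta v\ge0$, and
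$\partial_\nu v\le\bar g\ep$ on its flat side. So the even reflection of
$v+\bar g\ep(s-w_2)$ is subharmonic, and $v(0,s)\to0$.

\emph{Step 4: Comparison.} Extend $v$ by $1$ to $\{w_2<s\}$. For $\varphi\ge0$,
test the Euler-Lagrange equation with $\varphi\min(1,i(1-v))$ and let
$i\to\infty$. We obtain, in the half-plane,
\[
\int\kappa\nabla v\cdot\nabla\varphi+2\mu\int\kappa\varphi
\ge\bar g\ep\int_{\{w_2=s\}}(1-v)\varphi .
\]
Put $\bar v(y):=v(w)+\mu(\ep^{-2}-y_2^2)$, so that $\bar v\ge v\ge0$ on
$\ep^{-1}D$. As $\kappa$ does not depend on $y_2$,
\[
\int_{\ep^{-1}D}\kappa\nabla\bar v\cdot\nabla\varphi
\ge\bar g\ep\int_{\ep^{-1}\partial_1D}(1-v)\varphi\dd\sigma
\]
for all $\varphi\ge0$ in $H^1(\ep^{-1}D)$ vanishing on $\ep^{-1}\partial_2D$. The
function $u:=\pm u_\ep(\ep\,\cdot)$ has boundary flux at most $\bar g\ep(1-u)$.
Testing both inequalities with $(u-\bar v)_+$ gives $u\le\bar v$. Hence
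$|u_\ep(x)|\le v(0,s)+2^{-k}\to0$.

If $U\ne0$, then $u^*\not\equiv0$, and so $u^*$ does not vanish identically on
$\partial_1D$. Let $x\in\partial_1D$ satisfy $x_1u^*(x)\ne0$. By Theorem
\ref{thm:main}(b), $u_\ep(x)\to u^*(x)$ a.s.\ along some deterministic sequence.
Since $\liminf|u_\ep(x)|=0$, the family $u_\ep(x)$ diverges a.s.
\end{proof}

\subsection{Curved boundaries}\label{sub:curved}
If $\partial D$ is curved, then the rescaled boundary sweeps through the medium
as $\ep\to0$. A sequence of nested obstacle problems deals with this.

\begin{theorem}\label{thm:curved}
Let $D=\{ty:|y|=1,\ 0\le t<\gamma(y)\}$ for a positive Lipschitz function
$\gamma$ on the sphere, for instance a bounded convex domain containing the
origin. Let $\partial_2D=\emptyset$ and $\M\{h\log h\}<\infty$. Then a.s., along
every sequence $\ep\to0$, we have $u_\ep\to u^*$ $\sigma$-a.e.\ on $\partial D$.
\end{theorem}
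\begin{proof}
Fix a realization for which Proposition \ref{prop:mean} and Lemma \ref{lem:sets}
hold, the numbers $b_R:=R^{-d}\int_{B(0,LR)\cap S_R}h$ are summable for every
$L$, and $\bar h(x):=\sup_{t\ge1}t^{-1}\int_0^th(sx)\dd s$ is finite for
$\sigma$-a.e.\ $x$. These properties hold a.s.

Fix $x_0\in\partial D$ and $\delta\in(0,1)$. Choose $r$ such that $B(x_0,4r)$
does not meet $\frac12D$, and such that in this ball $D$ is the region below a
Lipschitz graph and $|u^*-u^*(x_0)|\le\delta/4$. Constants may depend on $r$.
Define $R$, $B$, $u$ and $\chi$ as in the proof of Theorem \ref{thm:main}, with
$x_0$ in place of $x$. Let $t_1>\dots>t_m$ be the values of $1/\ep$ in our
sequence which belong to the scale $R$, and put $t_{m+1}:=R/(2r)$. Fix $L$ with
$(2/r)D\subset B(0,L)$.

The field $j:=c_2R^{d-2}y/|y|^d$ is divergence-free away from the origin. Since
$x\cdot\nu\ge c$ on $\partial D$, we can choose $c_2$ such that
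$j\cdot\nu\ge2\bar g/t_i$ on $\partial(t_iD)$. Then \eqref{eq:sub} holds on
$t_iD$ with right-hand side $\int j\cdot\nabla\varphi$. The field
$[S_R](\kappa^{-1}j-\nabla\chi)$ is a combination, with bounded positive
coefficients, of
\[
[S_R]\kappa^{-1}j,\qquad-R^{-2}[S_R]\,y,\qquad R^{-1}[S_R]\,x_0 .
\]
Let $\Xi$ be one of these three fields and $Z_0:=0$. For $i=1,\dots,m$, let $Z_i$
minimize $\int_{t_iD\setminus t_{m+1}D}|\nabla Z-\Xi|_\kappa^2$ among the test
functions $Z\ge Z_{i-1}$ on $t_iD$ which vanish on $t_{m+1}D$. Let $\mathcal C_i$
be the minimal value, and set $\mathcal C_{m+1}:=0$ and $Z_{m+1}:=0$. Each $Z_i$
satisfies the inequality in \eqref{eq:super} on $t_iD$, for $\varphi\ge0$
vanishing outside $B$.

Define $\Upsilon:=\nabla Z_i$ on the shell $t_iD\setminus t_{i+1}D$. As $Z_i$ is
a competitor for $Z_{i+1}$, the integral of $|\Upsilon-\Xi|_\kappa^2$ over this
shell is at most $\mathcal C_i-\mathcal C_{i+1}$. Summation gives
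$\int|\Upsilon|_\kappa^2\le cR^{d-2}b_R$. Since $Z_i\le Z_{i+1}$, we have for
$\sigma$-a.e.\ $x\in\partial D$
\[
Z_i(t_ix)\le Z_{i+1}(t_{i+1}x)+|x|\int_{t_{i+1}}^{t_i}|\Upsilon(tx)|\dd t .
\]
Iterating and using the Cauchy-Schwarz inequality and polar coordinates, we get
\begin{equation}\label{eq:sweep}
\int_{\partial D}\max_iZ_i(t_ix)^2\,\frac{\mathrm d\sigma(x)}{\bar h(x)}\le cb_R .
\end{equation}

For $\ep=1/t_i$, let $Z$ be the combination of the three functions $Z_i$ with the
above coefficients, and let $W:=(u-\delta-\chi-Z)_+$. As in \eqref{eq:comp}, the
function $\varphi=(W-k)_+$ satisfies
$\int|\nabla\varphi|_\kappa^2\le\int_{G_R}(j-\kappa\nabla\chi)\cdot\nabla\varphi$.
So Lemma \ref{lem:max} gives $W\le\delta$ for small $\ep$. Taking traces, we find
$|u_\ep(x)-u^*(x)|\le4\delta+Z(x/\ep)$ for a.e.\
$x\in\partial D\cap B(x_0,\delta r/2)$. By \eqref{eq:sweep} and
$\sum_Rb_R<\infty$, the last term tends to zero a.e. Finally, cover $\partial D$
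by finitely many such balls and let $\delta\to0$.
\end{proof}

\section{Conclusion}
On the half-ball, first moments of $\kappa$ and $\kappa^{-1}$ give almost sure
convergence of the electrode currents and pointwise convergence of the potential
in probability. Almost sure pointwise convergence up to the boundary needs
nothing more in the plane. In higher dimensions it holds under an $L\log L$
moment of $\kappa$, and the logarithm cannot be weakened. For curved boundaries
our result is less complete: it covers star-shaped domains and almost every
boundary point, and we do not know whether its moment condition is optimal.

\end{document}
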